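\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\def\C{{\mathbb C}}
\def\Ok{{\mathcal O}}
\def\J{{\mathcal J}}
\def\N{{\mathcal N}}
\def\M{{\mathcal M}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\K{{\mathcal K}}
\def\D{{\mathcal D}}
\def\U{{\mathcal U}}
\def\Pk{{\mathcal P}}
\def\Lk{{\mathcal L}}
\def\Homs{{\mathcal Hom}}
\def\dbar{\bar\partial}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Finite projections and the pointwise norm]
{Finite projections and the pointwise norm on a non-reduced analytic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be an analytic space of pure dimension, reduced or not. Andersson has
defined a pointwise norm on $X$ by means of a sheaf of Noetherian operators, and
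shown that $\Ok(X)$ is complete in the resulting topology. We give a short proof,
based on a finite projection and the maximum principle. We also simplify the
construction of the sheaf, and show that it has a canonical coherent extension
across the singular set of the reduced space.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Grauert and Remmert, \cite{GR1}, a locally uniform limit of
holomorphic functions on a reduced analytic space is holomorphic; see also
\cite{BR} and \cite[Theorem~7.4.9]{Ho}. On a non-reduced space a function is not
determined by its values, so some derivatives must be measured as well. Sznajdman,
\cite{Sz}, used Noetherian operators for this purpose. Andersson, \cite{A}, found
an intrinsic choice of such operators and extended the Grauert--Remmert theorem to
the norm that they define. This norm has since been used for $L^p$-estimates of
holomorphic extensions, \cite{AU}, and of solutions to the $\dbar$-equation,
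\cite{AL2}.

The proof of completeness in \cite{A}, which is the only one we know of, uses the
residue current of a free resolution, a residue criterion for holomorphicity,
products of pseudomeromorphic currents, resolution of singularities, and Grauert's
direct image theorem. The aim of this note is to show that the classical local
theory of analytic spaces is enough.

\smallskip
Let us recall the norm. Throughout, $X$ has pure dimension $n$. As in \cite{A},
this excludes embedded components: all associated primes of the rings $\Ok_{X,x}$
have dimension $n$. The reduced space is denoted by $Z$. Locally
$\Ok_X=\Ok_\U/\J$, where $\U\subset\C^N$ is open, and we put $p=N-n$. A
holomorphic differential operator in $\U$ that maps $\J$ into the ideal $\J_Z$ of
$Z$ induces a mapping $\Lk\colon\Ok_X\to\Ok_Z$, called a \emph{Noetherian
operator} on $X$.

By a \emph{submersion} at a point of $Z_{reg}$ we mean a holomorphic mapping $\pi$,
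from a neighborhood in $\U$ of the point to $Z$, that is the identity on $Z$. Let
$dz$ be a nonvanishing holomorphic $n$-form on $Z$ near the point. Following an
idea of Bj\"ork, \cite{Bj}, one associates with each Coleff--Herrera current $\mu$
on $Z$ such that $\J\mu=0$ the operator $\Lk$ given by
\begin{equation}\label{def}
\Lk\phi\, dz=\pi_*(\phi\mu).
\end{equation}
These currents are written out in Section~\ref{ssCH}. For fixed $\pi$ the
operators \eqref{def} form a sheaf $\N_{X,\pi}$, and $\N_X$ is the $\Ok_Z$-module
on $Z_{reg}$ generated by all the $\N_{X,\pi}$.

Take a locally finite open covering $\{X_a\}$ of $X$ and a subordinate partition
of unity $\chi_a$. On each $X_a$ take finitely many Noetherian operators
$\Lk_{a,m}$ whose restrictions to $X_a\cap Z_{reg}$ are generators of $\N_X$. Such
data exist by \cite[Theorems~4.1 and~6.3]{A}, both of which are proved anew below.
(Our references to \cite{A} follow the numbering of the arXiv version.) The norm is
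\begin{equation}\label{norm}
|\phi|_X^2=\sum_a\chi_a\sum_m|\Lk_{a,m}\phi|^2 .
\end{equation}
For every choice of the data we have the following result, which is
\cite[Theorem~1.1]{A}.

\begin{thm}\label{main}
Let $\phi_j\in\Ok(X)$, and suppose that $|\phi_j-\phi_l|_X\to0$ uniformly on
compact sets as $j,l\to\infty$. Then there is a unique $\phi\in\Ok(X)$ such that
$|\phi_j-\phi|_X\to0$ uniformly on compact sets.
\end{thm}

The point of our proof is that $\N_{X,\pi}$ is just the dual of $\Ok_X$, regarded
as an $\Ok_Z$-module via $\pi$. A finite projection onto a polydisc $D\subset\C^n$
turns $\Ok_X$ into a torsion-free $\Ok_D$-module, and hence into a submodule of
some $\Ok_D^r$. The $r$ coordinates are linear functionals, so they are controlled
by the norm outside the branch locus. The maximum principle takes care of the
branch locus, and submodules of $\Ok_D^r$ are closed. Singular points of $Z$ and
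points where $\Ok_X$ is not Cohen--Macaulay need no separate treatment.

\begin{remark}
The tools are old. Finite projections, the maximum principle and Cartan's theorem
on closed submodules make up the classical approach to the reduced case,
cf.~\cite{GuR,Ho}. Noether normalization is also the traditional way to construct
Noetherian operators for polynomial ideals, see, e.g., \cite[Chapter~8]{Bj2} and
\cite{CHKL}. The ideas that we take from \cite{A} and \cite{AL2} are pointed out
where they occur.
\end{remark}

The note is organized in the following way. Section~\ref{secex} shows the argument
in two examples. Section~\ref{secprel} contains two lemmas and the standard facts
that we use. In Section~\ref{secsmooth} we derive the main properties of $\N_X$ on
$Z_{reg}$. In Section~\ref{secext} we extend $\N_X$ across $Z_{sing}$; in contrast
to the local extensions in \cite{A}, ours involves no choices. Theorem~\ref{main}
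is proved in Section~\ref{secproof}, which can be read directly after
Section~\ref{secprel}.

\section{Two basic examples}\label{secex}

First let $X$ be the reduced cusp $\{w^2=z^3\}$. A holomorphic function on $X$ is
uniquely written $\phi=f_1(z)+f_2(z)w$, where
$$
f_1(z)=\frac{\phi(z,w)+\phi(z,-w)}2,\qquad
f_2(z)=\frac{\phi(z,w)-\phi(z,-w)}{2w}.
$$
The resulting estimate of $f_2$ by $\phi$ degenerates at $z=0$. This does no harm,
since a bound on a circle gives a bound inside it.

Next let $X$ be defined by
$\J=\langle w_1^2,w_1w_2,w_2^2,z_2w_1-z_1w_2\rangle$ in $\C^2_z\times\C^2_w$, as in
\cite[Section~5]{A}. The $\Ok_Z$-module $\Ok_X$ is not free at the origin, but
$$
\phi\mapsto\Big(\phi,\ z_1\frac{\partial\phi}{\partial w_1}
+z_2\frac{\partial\phi}{\partial w_2}\Big)\Big|_{w=0}
$$
maps it isomorphically onto $\Ok_Z\oplus\langle z_1,z_2\rangle\subset\Ok_Z^2$. Both
components belong to $\N_X$, and the image is closed under locally uniform limits.
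This is how a holomorphic limit is found in \cite[Example~8.4]{A}. The general
proof combines these two observations.

\section{Some preliminaries}\label{secprel}

We write $\Phi$ for a representative in $\Ok_\U$ of $\phi\in\Ok_X$. By the
Nullstellensatz we can shrink $\U$ and fix an integer $k$ such that
\begin{equation}\label{k}
\J_Z^{k+1}\subset\J .
\end{equation}
Any two local embeddings of $X$ are related by a holomorphic mapping of the ambient
spaces that induces the identity on $X$. By the chain rule, the notion of a
Noetherian operator is therefore independent of the embedding.

\subsection{The operators associated with a submersion}\label{ssCH}
Given a submersion $\pi$ there are \emph{adapted} coordinates $(z,w)$, in which
$Z=\{w=0\}$ and $\pi(z,w)=z$. We only need Coleff--Herrera currents on the manifold
$\{w=0\}$, where they have a well-known explicit form, see \cite{Bj} or
\cite[Sections~2 and~4.1]{AL2}. They are the $(N,p)$-currents $\mu$ that vanish on
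test forms containing some $d\bar w_j$ and satisfy
\begin{equation}\label{CH}
\mu.(\xi\, d\bar z)=\int_Z L\xi\; dz\wedge d\bar z,\qquad
L\xi=\sum_\alpha \frac{c_\alpha(z)}{\alpha!}\,\partial_w^\alpha\xi(z,0),
\end{equation}
where the sum is locally finite and the $c_\alpha$ are holomorphic. The
correspondence between $\mu$ and $L$ is one-to-one, and
$\pi_*(\Phi\mu)=L\Phi\,dz$.

\begin{lma}\label{dual}
The sheaf $\N_{X,\pi}$ consists of the operators $L$ as in \eqref{CH} that
annihilate $\J$, and they all have order at most $k$. If $\Ok_X$ is regarded as an
$\Ok_Z$-module via $\pi^*$, then
$$
\N_{X,\pi}=\Homs_{\Ok_Z}(\Ok_X,\Ok_Z).
$$
\end{lma}

\begin{proof}
If $g$ is holomorphic, then $g\mu$ corresponds to the operator $L(g\,\cdot)$. Hence
$\J\mu=0$ if and only if $L$ annihilates $\J$. In that case $c_\alpha=L(w^\alpha)$
vanishes for $|\alpha|>k$, and $L$ induces an $\Ok_Z$-linear mapping
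$\Ok_X\to\Ok_Z$. Conversely, if $\lambda\colon\Ok_X\to\Ok_Z$ is $\Ok_Z$-linear,
then \eqref{k} and Taylor's formula give
$$
\lambda\phi=\sum_{|\alpha|\le k}\frac{\lambda(w^\alpha)}{\alpha!}\,
\partial_w^\alpha\Phi(z,0).
$$
Thus $\lambda$ is an operator as in \eqref{CH} that annihilates $\J$.
\end{proof}

In particular $\N_{X,\pi}$ only depends on the retraction $X\to Z$ obtained by
restricting $\pi$. In any embedding, each local retraction $X\to Z$ is the
restriction of a submersion, as one sees by extending its $n$ coordinate functions
to the ambient space. Hence $\N_X$ does not depend on the embedding.

\subsection{Finite projections}
Suppose that $0\in Z\subset\C^n_z\times\C^p_w$ and that $0$ is an isolated point of
$Z\cap\{z=0\}$. At any given point of $Z$ this holds in suitable affine
coordinates. Let $\pi(z,w)=z$. We use the following standard facts, see
\cite[Chapters~1--3]{GR2} and \cite[Chapter~III]{GuR}.

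There are arbitrarily small polydiscs $D\times D'$ about $0$ such that
$\pi\colon X\cap(D\times D')\to D$ is finite and $0$ is the only point over $0$.
The direct image $\F=\pi_*\Ok_X$ under this mapping is a coherent $\Ok_D$-module,
and $\F_0=\Ok_{X,0}$. Moreover, if $D$ is small there is $\delta\in\Ok(D)$,
$\delta\not\equiv0$, such that the part of $Z\cap(D\times D')$ over
$\{\delta\ne0\}$ is smooth and is an unbranched covering of that set.

\begin{lma}\label{embed}
If $D$ is small enough, there are $\Ok_D$-linear sheaf mappings
$$
\Ok_D^q\stackrel{E}{\longrightarrow}\F\stackrel{\Lambda}{\longrightarrow}\Ok_D^r
$$
such that $E$ is surjective and $\Lambda$ is injective. Here $Eg$ is the class of
$\sum_\alpha g_\alpha(z)w^\alpha$, where $\alpha$ runs over a set of $q$
multiindices.
\end{lma}

\begin{proof}
Finitely many monomials $w^\alpha$ span $\Ok_{X,0}/\langle z\rangle$ over $\C$, and
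by Nakayama's lemma they generate $\F_0$ over $\Ok_{D,0}$.

If a nonzero $h\in\Ok_{D,0}$ were a zero divisor in $\Ok_{X,0}$, it would lie in an
associated prime $\mathfrak p$. Then $\Ok_{X,0}/\mathfrak p$ would be finite over
$\Ok_{D,0}/\langle h\rangle$ and so have dimension less than $n$, contrary to our
assumption on $X$. Thus $\F_0$ is finitely generated and torsion-free. It therefore
embeds in a finite-dimensional vector space over the fraction field of $\Ok_{D,0}$,
and after clearing denominators it embeds in $\Ok_{D,0}^r$.

By coherence this embedding extends to a sheaf mapping $\Lambda$ near $0$. The
kernel of $\Lambda$ and the cokernel of $E$ are coherent and vanish at $0$, and so
they vanish near $0$.
\end{proof}

\subsection{Submodules of $\Ok_D^r$}\label{ssclosed}
Let $D$ be a polydisc, let $T\colon\Ok_D^q\to\Ok_D^r$ be a holomorphic matrix, and
let $\G$ be its image sheaf. Cartan's closure theorem, see \cite[Section~II.D]{GuR},
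says that $\G(D)$ is closed in the Fr\'echet space $\Ok(D)^r$. (Indeed, subspaces
of a finite-dimensional jet space are closed, so the germ at $a$ of a limit lies in
$\G_a+\mathfrak m_a^l\Ok_a^r$ for all $l$. By Krull's intersection theorem it lies
in $\G_a$.) By Cartan's Theorem~B the continuous mapping $T\colon\Ok(D)^q\to\G(D)$
is surjective, and hence it is open by the open mapping theorem. Consequently:
\begin{equation}\label{lift}
\begin{gathered}
\text{if $f_j\in\G(D)$ converges in $\Ok(D)^r$,}\\
\text{then $f_j=Tg_j$ for some convergent sequence $g_j$ in $\Ok(D)^q$.}
\end{gathered}
\end{equation}

\section{The sheaf $\N_X$ on $Z_{reg}$}\label{secsmooth}

Fix $x\in Z_{reg}$, a submersion $\pi$ at $x$, and adapted coordinates $(z,w)$.
Every submersion at $x$ has the form
\begin{equation}\label{other}
\pi'(z,w)=z+u,\qquad u=B(z,w)w,
\end{equation}
where $B$ is a holomorphic $n\times p$-matrix. The tangent plane at $x$ of its
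fiber is $\{dz+B(x)dw=0\}$, and we call $B(x)$ the \emph{slope} of this plane and
of $\pi'$. A finite family of submersions is \emph{generic} at $x$ if no nonzero
polynomial of degree at most $k$ on $\C^{n\times p}$ vanishes at all their slopes.
For families with at least $\binom{np+k}{k}$ members this is a nonempty Zariski
open condition on the slopes. The next result is \cite[Theorem~4.1]{A}.

\begin{thm}\label{sheaf}
The following holds in a neighborhood of $x$.

\smallskip\noindent
(i) The sheaf $\N_{X,\pi}$ is a coherent $\Ok_Z$-module of Noetherian operators,
and the only germ in $\Ok_X$ that they all annihilate is $0$.

\smallskip\noindent
(ii) The sheaf $\N_X$ is coherent, and $\N_X=\sum_\ell\N_{X,\pi^\ell}$ if the
family $\pi^\ell$ is generic at $x$.

\smallskip\noindent
(iii) Suppose that $\Ok_{X,x}$ is Cohen--Macaulay. For each choice of coordinates
with $Z=\{w=0\}$, and of a monomial basis $w^{\alpha_m}$ for $\Ok_X$ over $\Ok_Z$,
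write $\phi=\sum_m\hat\phi_m(z)w^{\alpha_m}$. Then, locally and up to constants,
$|\phi|_X$ is the smallest norm that dominates each of the expressions
\begin{equation}\label{coeff}
\Big(\sum_m|\hat\phi_m|^2\Big)^{1/2}.
\end{equation}
\end{thm}

\subsection{Proof of Theorem~\ref{sheaf}~(i)}
Apply Lemma~\ref{embed} in adapted coordinates centered at $x$. It shows that
$\Ok_X$ is a coherent $\Ok_Z$-module with an injection $\Lambda$ into $\Ok_Z^r$. By
Lemma~\ref{dual}, $\N_{X,\pi}$ is its dual. It is therefore coherent, and it
contains the components of $\Lambda$. \qed

\subsection{Change of submersion}
The following formula is an explicit version of a Taylor expansion that is used in
\cite[Section~4]{AL2} to change coordinates in currents.

\begin{lma}\label{taylor}
Let $\lambda$ and $\lambda'$ be the operators \eqref{def} obtained from the same
$\mu$ and $dz$ by means of $\pi$ and $\pi'=z+u$, respectively. Then
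\begin{equation}\label{change}
\lambda'\phi=\sum_{|\beta|\le k}\frac{(-1)^{|\beta|}}{\beta!}\,
\partial_z^\beta\big(\lambda(u^\beta\phi)\big).
\end{equation}
\end{lma}

\begin{proof}
Let $\xi(z)d\bar z$ be a test form on $Z$. By Taylor's formula,
$$
(\pi')^*(\xi\,d\bar z)=\sum_{|\beta|\le k}\frac{u^\beta}{\beta!}\,
\partial_z^\beta\xi(z)\,d\bar z+\cdots,
$$
where each omitted term contains a factor $\bar w_j$ or $d\bar w_j$, or vanishes to
order $k+1$ on $Z$. By \eqref{CH} and Lemma~\ref{dual}, $\phi\mu$ vanishes on such
terms. Hence
$$
\int_Z(\lambda'\phi)\,\xi\;dz\wedge d\bar z=\sum_{|\beta|\le k}\frac1{\beta!}
\int_Z\lambda(u^\beta\phi)\,\partial_z^\beta\xi\;dz\wedge d\bar z,
$$
and an integration by parts gives \eqref{change}.
\end{proof}

\subsection{Proof of Theorem~\ref{sheaf}~(ii)}
Let $\lambda_1,\ldots,\lambda_\nu$ generate $\N_{X,\pi}$ near $x$, and put
$$
\Lk_{\beta,\gamma,m}\phi=\partial_z^\beta\big(\lambda_m(w^\gamma\phi)\big),
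\qquad |\beta|\le|\gamma| .
$$
These operators vanish when $|\gamma|>k$. We separate the terms in \eqref{change}
by polynomial interpolation in the slope, a device taken from \cite[Lemma~4.3]{A}.

\begin{prop}\label{gen}
The stalk $\N_{X,x}$ is generated by the $\Lk_{\beta,\gamma,m}$. It is equal to
$\M':=\sum_\ell(\N_{X,\pi^\ell})_x$ if the family $\pi^\ell=z+B^\ell w$ is generic
at $x$.
\end{prop}

\begin{proof}
For $s\ge0$ let $\M_s$ be the $\Ok_{Z,x}$-module generated by the
$\Lk_{\beta,\gamma,m}$ with $|\gamma|\ge|\beta|+s$. Then $\M_{k+1}=0$. If
$a=\sum_\gamma a_\gamma(z)w^\gamma$ is in $\J_Z^{|\beta|+s}$, then the linearity of
$\lambda_m$ and Leibniz' rule give
\begin{equation}\label{leib}
\partial_z^\beta\circ\lambda_m(a\,\cdot)\equiv
\sum_{|\gamma|=|\beta|+s}a_\gamma\Lk_{\beta,\gamma,m}\mod \M_{s+1}.
\end{equation}
For $\lambda=\sum_m c_m\lambda_m$ we have
$\lambda(u^\beta\phi)=\sum_m\lambda_m(c_mu^\beta\phi)$. Thus \eqref{change}, and
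\eqref{leib} with $s=0$, show that $(\N_{X,\pi'})_x\subset\M_0$ for every $\pi'$.
Hence $\M'\subset\N_{X,x}\subset\M_0$. Since $\M_{k+1}=0$, it is now enough to
prove that
\begin{equation}\label{step}
\M_s\subset\M'+\M_{s+1},\qquad 0\le s\le k.
\end{equation}

Let $A$ denote an $n\times p$-matrix of nonnegative integers, regarded as a
multiindex on $\C^{n\times p}$. Let $\beta(A)$ be the tuple of its row sums and
$\gamma(A)$ the tuple of its column sums. By the multinomial theorem,
$$
\frac{(Bw)^\beta}{\beta!}=\sum_{\beta(A)=\beta}\frac{B^A}{A!}\,w^{\gamma(A)}.
$$
Fix $m$ and a multiindex $\sigma$ with $|\sigma|=s$, and apply \eqref{change} to
$\lambda=\lambda_m(w^\sigma\cdot)$ and $\pi'=\pi^\ell$. In view of \eqref{leib} we
get, for each $\ell$,
$$
\sum_{|A|\le k}B^\ell(z,0)^A\,\frac{(-1)^{|A|}}{A!}\,
\Lk_{\beta(A),\gamma(A)+\sigma,m}\ \in\ \M'+\M_{s+1}.
$$
Genericity means that the matrix $\big(B^\ell(z,0)^A\big)_{\ell,A}$ is injective at
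$x$, so it has a holomorphic left inverse there. Hence each
$\Lk_{\beta(A),\gamma(A)+\sigma,m}$ is in $\M'+\M_{s+1}$.

Every pair $(\beta,\gamma)$ with $|\gamma|=|\beta|+s\le k$ occurs in this way. In
fact, take any $\sigma\le\gamma$ with $|\sigma|=s$. Since $\beta$ and
$\gamma-\sigma$ have the same sum, they are the row and column sums of some $A$.
This proves \eqref{step}.
\end{proof}

A family that is generic at $x$ is generic at nearby points, so the proposition
applies at these points too. Thus $\N_X=\sum_\ell\N_{X,\pi^\ell}$ near $x$. This is
a finitely generated subsheaf of the free $\Ok_Z$-module $\D$ of all differential
operators $\Ok_\U\to\Ok_Z$ of order at most $k$, and so it is coherent. \qed

\subsection{Proof of Theorem~\ref{sheaf}~(iii)}
For any submersion $\pi$, the Auslander--Buchsbaum formula shows that $\Ok_{X,x}$
is free over $\Ok_{Z,x}$, so a minimal generating set of monomials is a basis. The
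functionals $\phi\mapsto\hat\phi_m$ form the dual basis, and by Lemma~\ref{dual}
they generate $\N_{X,\pi}$. Hence each expression \eqref{coeff} is dominated by
$|\phi|_X$. By (ii), $|\phi|_X$ is in turn dominated by the sum of the expressions
\eqref{coeff} that come from a generic family. \qed

\section{A canonical extension of $\N_X$ across $Z_{sing}$}\label{secext}

Let $\overline\N_X$ be the sheaf on $Z$ of all Noetherian operators whose
restrictions to $Z_{reg}$ belong to $\N_X$.

\begin{thm}\label{ext}
The $\Ok_Z$-module $\overline\N_X$ is coherent. In particular, near each point of
$Z$ there are finitely many Noetherian operators that generate $\N_X$ on $Z_{reg}$.
\end{thm}

The second statement is \cite[Theorem~6.3]{A}. We use the basic fact about gap
sheaves, see \cite[\S1]{ST}: if $\K\subset\D$ are coherent sheaves and $V$ is an
analytic set, then the sheaf $\K[V]$ of sections of $\D$ that belong to $\K$
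outside $V$ is coherent. (It is the union of the increasing, and hence locally
stationary, sequence of coherent sheaves $\K:\J_V^l$.)

\begin{proof}
We may assume that \eqref{k} holds in $\U$, and that $\J$ and $\J_Z$ are generated
there by finite tuples $g$ and $h$, respectively. Let $\D$ be the free
$\Ok_Z$-module of differential operators $\Ok_\U\to\Ok_Z$ of order at most $k$.
Since $Z_{reg}$ is dense in $Z$, $\overline\N_X$ consists of the sections of $\D$
that belong to $\N_X$ on $Z_{reg}$.

Given a $p$-dimensional subspace $F\subset\C^N$, choose linear coordinates
$(\zeta,\eta)$ such that $F=\{\zeta=0\}$. Let $\K_F\subset\D$ be the sheaf of
operators that only involve derivatives in $\eta$ and annihilate $\J$. By Taylor's
formula in $\eta$, the last condition amounts to the finitely many linear equations
$L(\eta^\gamma g_j)=0$, $|\gamma|\le k$. Thus $\K_F$ is coherent. The complement in
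$Z$ of the analytic set
$$
V_F=\{y\in Z;\ \operatorname{rank}(\partial h/\partial\eta)(y)<p\}
$$
is the set where $Z$ is smooth and transversal to $F$. There the projection onto
$Z$ along $F$ is a submersion $\pi_F$, and $\K_F=\N_{X,\pi_F}$ by Lemma~\ref{dual}.

Let us call a finite set $\Pk$ of such subspaces \emph{rich} if each form of degree
$k$ in the Pl\"ucker coordinates that vanishes on $\Pk$ vanishes on the whole
Grassmannian. These forms make up a finite-dimensional space, so by the identity
theorem each nonempty open subset of the Grassmannian contains a rich set. For a
rich set $\Pk$ put
$$
\K_\Pk=\sum_{F\in\Pk}\K_F,\qquad V_\Pk=\bigcup_{F\in\Pk}V_F .
$$
If $y\in Z\setminus V_\Pk$, then the family $\pi_F$, $F\in\Pk$, is generic at $y$.
Indeed, by Cramer's rule the entries of the slope of a plane transversal to $T_yZ$
are quotients of linear forms in its Pl\"ucker coordinates, with a common
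denominator. Multiplied by the $k$th power of this denominator, a nonzero
polynomial of degree at most $k$ in the slope becomes a form of degree $k$ that
does not vanish on the whole Grassmannian. By Theorem~\ref{sheaf}~(ii) we conclude
that $\K_\Pk=\N_X$ on $Z\setminus V_\Pk$.

Each $n$-dimensional subspace of $\C^N$ is transversal to all members of some rich
set, and then so are all nearby subspaces. By compactness there are finitely many
rich sets $\Pk_1,\ldots,\Pk_t$ such that the union of the sets
$Z\setminus V_{\Pk_j}$ is $Z_{reg}$. Therefore
$$
\overline\N_X=\K_{\Pk_1}[V_{\Pk_1}]\cap\cdots\cap\K_{\Pk_t}[V_{\Pk_t}],
$$
and this sheaf is coherent.
\end{proof}

\subsection{The global norm}
Theorem~\ref{ext} provides the data in \eqref{norm}. If the $\Lk_{a,m}$ are taken
to be generators of $\overline\N_X$, then the norm is canonical up to local
equivalence on all of $Z$, and it locally dominates every other norm of the form
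\eqref{norm}. We do not claim that the particular extensions in \cite{A} are equal
to $\overline\N_X$; the proof below covers them in any case.

\begin{remark}
The norm also applies to smooth $(0,*)$-forms, as in \cite{A}. An operator then
acts on the coefficients of a form $\Phi$ in $\U$, and the result is pulled back to
$Z$. If $\Phi$ represents the zero form on $X$ in the sense of \cite{AL}, then
$\Phi\wedge\mu=0$ for all $\mu$ as in \eqref{def}. By \eqref{CH}, $\Lk\Phi$ then
vanishes on $Z_{reg}$ for every $\Lk$ in $\overline\N_X$. Thus these operators are
well-defined on smooth $(0,*)$-forms on $X$.
\end{remark}

\section{Proof of Theorem~\ref{main}}\label{secproof}

We use only two properties of the norm \eqref{norm}.

\smallskip\noindent
(a) If $y\in Z_{reg}$ and $\Lk\in\N_{X,y}$, then $|\Lk\phi|\le C|\phi|_X$ in a
neighborhood of $y$, where $C$ and the neighborhood are independent of $\phi$. This
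holds since $\chi_a(y)>0$ for some $a$, and the corresponding $\Lk_{a,m}$ generate
$\N_{X,y}$.

\smallskip\noindent
(b) If functions $\psi_j$ have representatives that tend to $0$ locally uniformly
in an open subset of $\U$, then $|\psi_j|_X\to0$ locally uniformly there. This
follows from Cauchy's estimates.

\smallskip
Fix a point of $X$, and take $\pi$, $D\times D'$, $\delta$, $E$ and $\Lambda$ at
that point as in Section~\ref{secprel}. Let $X'=X\cap(D\times D')$, so that
$\F(D)=\Ok(X')$.

\begin{lma}\label{est}
For each compact set $K\subset D$ there are a compact set $K'\subset X'$ and a
constant $C$ such that
\begin{equation}\label{key}
\sup_K|\Lambda\phi|\le C\sup_{K'}|\phi|_X,\qquad\phi\in\Ok(X').
\end{equation}
\end{lma}

\begin{proof}
It is enough to consider a small closed ball $K$ about an arbitrary point
$z_0\in D$.

Suppose first that $\delta(z_0)\neq0$. Over a small neighborhood $W$ of $z_0$, $X'$
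is a disjoint union of finitely many pieces $X_s$ whose reduced spaces $Z_s$ are
mapped biholomorphically onto $W$. Thus $\F|_W=\bigoplus_s\pi_*\Ok_{X_s}$, and
$$
\Lambda\phi=\sum_s\Lambda_s(\phi|_{X_s})\quad\text{in } W,
$$
where each $\Lambda_s$ is $\Ok_W$-linear. If we identify $W$ with $Z_s$, then $\pi$
becomes a submersion onto $Z_s$, and the components of $\Lambda_s$ become
$\Ok_{Z_s}$-linear mappings $\Ok_{X_s}\to\Ok_{Z_s}$. By Lemma~\ref{dual} they
belong to $\N_X$, and so \eqref{key} follows from (a).

If $\delta(z_0)=0$, choose $v\in\C^n$ such that the disc $\{z_0+tv;\ |t|\le1\}$
lies in $D$ and $\delta$ has no zeros on its boundary. For small $K$, the compact
set $\widetilde K=\{z+tv;\ z\in K,\ |t|=1\}$ lies in $D\setminus\{\delta=0\}$. By
the maximum principle,
$\sup_K|\Lambda\phi|\le\sup_{\widetilde K}|\Lambda\phi|$, and by the first case
\eqref{key} holds for $\widetilde K$.
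\end{proof}

Now let $\phi_j$ be as in Theorem~\ref{main}. By Lemma~\ref{est} the sequence
$\Lambda\phi_j$ converges in $\Ok(D)^r$. Its members are sections of the image
sheaf of the holomorphic matrix $\Lambda E$. By \eqref{lift} there is a sequence
$g_j\to g$ in $\Ok(D)^q$ such that $\Lambda Eg_j=\Lambda\phi_j$. Since $\Lambda$ is
injective, $Eg_j=\phi_j$ on $X'$. Put $\phi=Eg\in\Ok(X')$. Then $\phi_j-\phi$ is
represented by
$$
\sum_\alpha\big(g_{j,\alpha}(z)-g_\alpha(z)\big)w^\alpha,
$$
which tends to $0$ locally uniformly in $D\times D'$. By (b),
$|\phi_j-\phi|_X\to0$ locally uniformly on $X'$.

Thus a holomorphic limit exists near each point of $X$. The difference $\psi$ of
two such limits satisfies $|\psi|_X=0$ where both are defined. Lemma~\ref{est},
applied in a small polydisc about any point of that set, gives $\Lambda\psi=0$, and
hence $\psi=0$. The local limits are therefore unique, and they patch together to a
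function $\phi\in\Ok(X)$. This proves Theorem~\ref{main}. \qed

\begin{remark}
The proof shows that a sequence converges with respect to $|\cdot|_X$ if and only
if it locally has uniformly convergent representatives in the ambient space. Thus
the norm induces the usual Fr\'echet topology on the sections of the coherent sheaf
$\Ok_X$. Moreover, the set $K'$ in Lemma~\ref{est} lies over $\{\delta\ne0\}$, and
$\delta$ can be chosen to vanish on the image of any given nowhere dense analytic
subset of $Z$. It is therefore enough to assume the Cauchy condition in
Theorem~\ref{main} outside such a subset.
\end{remark}

\end{document}
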